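\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,a4wide}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}

\begin{document}
\title{\bf A sharp single-shot bound on the information decoded on a light-sheet}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We determine how much information can be decoded on a light-sheet in a single run, for free fields at first order in Newton's constant. The signal states, the measurement and the number of species are arbitrary. So is the arrangement of the layers of the screen: only their total affine thickness $\Delta\lambda$ enters. If the fields change the mean expansion over the screen area $A$ by at most $\Delta\theta$, reliable decoding of $\Delta N$ nats requires $\Delta\theta\,\Delta\lambda\geq16\,l_P^2\Delta N/A$. Beyond this threshold the probability of success is exponentially small, and we find the exponent exactly. A single layer attains both the threshold and the exponent. The proof rests on a sharp inequality between the response of a local detector to any state and its response to the vacuum.
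\end{abstract}

\section{Introduction}

Holography limits the information in a region by an area in Planck units \cite{tHooft}. Bousso made this idea precise by counting entropy on a \emph{light-sheet}, a null hypersurface whose generators do not expand \cite{Bousso}. Flanagan, Marolf and Wald extended it to light-sheets that stop before a caustic \cite{FMW}. If the cross-section shrinks by $\Delta A$, their generalized covariant entropy bound (GCEB) reads\footnote{We set $c=\hbar=1$ and $l_P^2=G_N$, and measure information in nats.}
\begin{equation}\label{GCEB}
S\leq\frac{\Delta A}{4l_P^2}\,.
\end{equation}

Van Acoleyen proposed to read $S$ as the information $\Delta N$ that an apparatus can acquire \cite{VA}. For a screen of area $A$, which occupies an affine interval $\Delta\lambda$ and kicks the expansion $\theta$ by $\Delta\theta$, he estimated
\begin{equation}\label{old}
\Delta\theta\,\Delta\lambda\gtrsim\frac{l_P^2}{A}\,\Delta N\,.
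\end{equation}
A local form of (\ref{GCEB}) follows if $\Delta\theta\leq|\theta|$. The argument is heuristic. It leaves the constant undetermined, applies to short intervals, and assumes that nothing outperforms a single screen.

Several related bounds have been established since. Bousso, Casini, Fisher and Maldacena derived (\ref{GCEB}) in weak gravity for the vacuum-subtracted entropy \cite{BCFM1,BCFM2}. That entropy can be negative and does not count messages. Bousso deduced a limit on communication for signals whose subtracted entropy is non-negative, and asked about the remaining case \cite{BoussoComm}. Hayden and Wang bounded the classical and quantum capacities of a particular channel with only the receiver confined, and of general channels with the sender restricted too \cite{HW}. Longo bounded relative entropy by width times energy for localized states \cite{Longo}; for wave packets see \cite{HLM}. These bounds involve mean energies. They leave open whether a message far above the limit can be decoded with appreciable probability.

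In this paper we settle that question, with no condition on the signal states. A screen of total thickness $\Delta\lambda$, divided into layers in any way, receives one of $e^{\Delta N}$ equally likely messages. Let $p$ be the probability of correct decoding. Let $\epsilon$ be the probability that the total kick, produced by the fields along the complete light rays through the screen, exceeds $\Delta\theta$. We prove
\begin{equation}\label{main}
\sqrt p\leq\sqrt\epsilon+e^{-\Gamma/2}
\qquad\text{whenever}\qquad
\Delta N\geq N_0\equiv\frac{A\,\Delta\theta\,\Delta\lambda}{16\,l_P^2}\,,
\end{equation}
where
\begin{equation}\label{Gamma}
\Gamma=\frac2\pi\left[\Delta N\arccos\sqrt{\frac{N_0}{\Delta N}}-\sqrt{N_0(\Delta N-N_0)}\right].
\end{equation}
We also show that $N_0$ and $\Gamma$ are asymptotically optimal. As in \cite{BCFM1}, the setting is free fields on a null plane at first order in $G_N$.

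\section{The screen}

Let $\lambda$ be the affine parameter of a null plane and $y$ its transverse coordinates. The screen covers a transverse region $\Sigma$ of area $A$, divided into finitely many pixels. Pixel $j$ is exposed on an open set $E_j$ of values of $\lambda$, with total length $|E_j|\leq\Delta\lambda$. A single layer is an interval and a stack is a union of intervals.

Expand the free fields in an orthonormal basis of functions on each pixel. This gives countably many independent chiral fields: a current $\partial_\lambda\phi$ for each bosonic mode and a chiral fermion for each fermionic mode \cite{Wall,BCFM1}. Their translations are generated by
\begin{equation}
P=\int_\Sigma d^2y\int_{-\infty}^{\infty}d\lambda\;T_{\lambda\lambda}\geq0\,.
\end{equation}
Let $\cA(E)$ be the even part, under fermion parity, of the von Neumann algebra generated by these fields smeared inside the sets $E_j$. A measurement outcome is an operator $X\in\cA(E)$ with $0\leq X\leq1$. Joint measurements on all pixels and layers are allowed, at unlimited resolution. We write $\omega$ for the vacuum state, so $\omega(X)$ is the probability of a dark count.

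\medskip
\noindent{\bf Theorem.} {\it For every such $X$ and every $0<\alpha<1$,
\begin{equation}\label{screen}
\big\|X^{1/2}e^{-tP}\big\|^2\leq\omega(X)^\alpha\,,\qquad
t=\frac{\Delta\lambda}{2}\tan\frac{\pi\alpha}{2}\,.
\end{equation}
For a single interval, this holds in every chiral conformal theory, meaning every local M\"obius covariant net with a unique vacuum.}
\medskip

We first treat one interval in a general chiral theory, rescaled to $(-1,1)$. There we derive a logarithmic Sobolev inequality and integrate it by the method of Gross \cite{Gross}. We then reduce a general screen to one interval.

\paragraph{Preliminaries.}
Put $\cM=\cA(-1,1)$. We use the Haagerup spaces $L^p(\cM)$, in which powers of states, the trace and H\"older's inequality work as for matrices \cite{Kosaki,HJX}. States are normal and are identified with their densities. The Hilbert space is $L^2(\cM)$ and the vacuum vector is $\omega^{1/2}$. For $x\in\cM$ and $0\leq\nu\leq1$ define
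\[
\|x\|_{(\nu)}=\|\omega^{\nu/2}x\,\omega^{\nu/2}\|_{1/\nu}\,.
\]
These norms are log-convex in $\nu$ \cite{Kosaki}. Normal unital completely positive maps that preserve $\omega$ contract them, and so extend to $L^{1/\nu}$ \cite{HJX}.

For a real quadratic polynomial $w$, let $T(w)$ generate the M\"obius flow $w\partial_\lambda$. Thus $P=T(1)$, and $T(w)\geq0$ if $w\geq0$. We also need
\[
K=\pi T(1-\lambda^2)\,,\qquad G_\pm=T\big((1\pm\lambda)^2\big)\,,\qquad G_0=\tfrac14(G_++G_-)\,.
\]
The commutant of an interval algebra is the algebra of the complementary interval. The modular operator of $\cM$ is $e^{-K}$, and its modular conjugation $J$ implements $\lambda\mapsto1/\lambda$ \cite{BGL}. Hence $e^{-zK}\xi=\omega^z\xi\omega^{-z}$ and $P+JPJ=2G_0$.

For $h\geq0$, the maps $\gamma^\pm_h=\Ad e^{\mp ihG_\pm}$ and the dilations $\gamma^0_h=\Ad e^{-ihT(\lambda)}$ shrink the interval. Each of the three pairs $(\gamma,G)$ obeys
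\begin{equation}\label{inter}
\omega^{1/4}\gamma_h(x)\,\omega^{1/4}=e^{-hG}\big(\omega^{1/4}x\,\omega^{1/4}\big)\,.
\end{equation}
This is Borchers' relation for $G_\pm$ \cite{Borchers}, and the Schroer--Wiesbrock formula, proved in \cite{BDL}, for $G_0$. The $L^p$ extensions of half-sided translations such as $\gamma^\pm$ were used in \cite{KR}. For a state $\tau$ on $\cM$ we write
\[
\tau_h=\tau\circ\gamma_h\,,\qquad
e_h(\tau)=\langle\tau^{1/2},(1-e^{-hG})\tau^{1/2}\rangle\,,\qquad
\cE(\tau)=\langle\tau^{1/2},G\,\tau^{1/2}\rangle\,,
\]
and $S(\tau)=S(\tau\|\omega)$ for the relative entropy. As $h\downarrow0$, $e_h/h$ increases to $\cE$. Both $S$ and $\cE$ are lower semicontinuous. We call $\tau$ \emph{regular} if $c^{-1}\omega\leq\tau\leq c\,\omega$ for some $c$. Regular states are norm dense.

\paragraph{Three consequences of the Schwarz lemma.}
Let $\tau$ be regular. Continuation of the Connes cocycle makes $y(z)=\omega^{-z/2}\tau^z\omega^{-z/2}$ an analytic $\cM$-valued function for $|{\rm Re}\,z|<1$. On the strip $0<{\rm Re}\,z<1$ set
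\[
F(z)=\tr\big[\omega^{1/2}y(1-z)\,\omega^{1/2}\gamma_h(y(z))\big]\,.
\]
Since $\|y(z)\|_{({\rm Re}\,z)}=1$, H\"older's inequality gives $|F|\leq1$. By (\ref{inter}) and the self-adjointness of $G$, $F(z)=F(1-z)$.

The map $\zeta=\sin\pi z$ sends the strip onto the right half-plane and identifies only $z$ with $1-z$. So $1-F(z)=g(\zeta)$, where $g$ is analytic, has non-negative real part, and is real for $\zeta>0$. The Schwarz--Pick lemma gives $g'(\zeta)\leq g(\zeta)/\zeta$ for $\zeta>0$. Thus $g(\zeta)/\zeta$ is non-increasing, and $g(1)=e_h(\tau)$.

First take $z=\nu$ real. Then
\begin{equation}\label{A}
1-\tr\big[\tau^{1-\nu}\gamma_h(\tau^\nu)\big]\geq\sin(\pi\nu)\,e_h(\tau)\,,
\end{equation}
and this extends to all states by continuity.

Next let $\nu\to0$. We have $y(\nu)=1+\nu V+O(\nu^2)$ with $V=\ln\tau-\ln\omega\in\cM$, and $\omega^{1/2}y(1-\nu)\omega^{1/2}\to\tau$. Therefore
\begin{equation}\label{B}
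\pi e_h(\tau)\leq\tau\big(V-\gamma_h(V)\big)=S(\tau)-S(\tau_h)+S(\tau_h\|\tau)\,.
\end{equation}
The constants in (\ref{A}) and (\ref{B}) are the sharp regularity constants found by Wang for symmetric quantum Markov semigroups \cite{Wang}.

Finally take $z=\frac12+is$, so that $\zeta=\cosh\pi s$. Here $F=\langle\eta_s,e^{-hG}\eta_s\rangle$ for the unit vector $\eta_s=\omega^{-is/2}\tau^{1/2+is}\omega^{-is/2}$. Letting $h\to0$ gives
\begin{equation}\label{C}
\langle\eta_s,G\eta_s\rangle\leq\cosh(\pi s)\,\cE(\tau)\,.
\end{equation}

\paragraph{Moving one endpoint.}
For $\gamma=\gamma^\pm$, regular $\tau$ and $u>0$, we claim
\begin{equation}\label{end}
S(\tau)\geq S(\tau_u)+\pi u\,\cE_\pm(\tau_u)\,.
\end{equation}
This is a form of the quantum null energy condition. The idea of minimizing the energy over purifications is due to Wall, and the use of the cocycle to reach the minimum is due to Ceyhan and Faulkner \cite{QNEC}.

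Let $\Phi$ be any vector representing $\tau$, so that $|\Phi^*|=\tau^{1/2}$. We use a standard argument for Dirichlet forms \cite{DL}. The two matrices
\[
Z_\pm=\begin{pmatrix}|\Phi^*|&\pm\Phi\\ \pm\Phi^*&|\Phi|\end{pmatrix}
\]
are positive and mutually orthogonal. By (\ref{inter}), $e^{-hG}$ is completely positive on $L^2$, so $\langle Z_-,(1-e^{-hG})Z_+\rangle\leq0$. Expanding and letting $h\to0$ gives $\cE(\tau)\leq2\langle\Phi,G\Phi\rangle$.

Conversely, $e^{-isK/2}\eta_s=\tau^{1/2+is}\omega^{-is}$ represents $\tau$. For one sign of $s$, conjugation by $e^{-isK/2}$ rescales $G_\pm$ by $e^{-\pi|s|}$. By (\ref{C}), the expectation of $G_\pm$ in this vector is then at most $\frac12(1+e^{-2\pi|s|})\cE_\pm(\tau)$. Hence
\[
\cE_\pm(\tau)=2\inf_\Phi\langle\Phi,G_\pm\Phi\rangle\,.
\]
The vector $e^{\pm ivG_\pm}\Phi$ represents $\tau_v$ and has the same expectation of $G_\pm$. So $\cE_\pm(\tau_v)$ is non-increasing in $v$.

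Now replace $\tau$ by the regular state $\int_0^\infty\chi(v)\tau_v\,dv$, where $\chi(v)=\frac12\mu^3v^2e^{-\mu v}$. For this smoothed state, monotonicity of relative entropy gives
\[
S(\tau_{v+h}\|\tau_v)\leq\int_0^\infty\chi(v')\ln\frac{\chi(v')}{\chi(v'+h)}\,dv'\leq\tfrac12\mu^2h^2\,.
\]
Sum (\ref{B}) over $u/h$ successive steps. For $h\leq h'$ we get
\[
S(\tau)-S(\tau_u)+\tfrac12\mu^2uh\geq\pi\sum_{j=0}^{u/h-1}h\,\frac{e_{h'}(\tau_{jh})}{h'}\,.
\]
As $h\to0$ and then $h'\to0$, the right side tends to $\pi\int_0^u\cE_\pm(\tau_v)dv\geq\pi u\,\cE_\pm(\tau_u)$. This is (\ref{end}) for the smoothed state. Smoothing does not raise $S(\tau)$, and the right side of (\ref{end}) is lower semicontinuous. The claim follows as $\mu\to\infty$.

\paragraph{Combining the two endpoints.}
Consider $\cM_+=\cA(-1,\infty)$ and $\cM_-=\cA(-\infty,1)$. Their modular generators are $K_\pm=2\pi T(1\pm\lambda)$, and we denote their vacuum relative entropies by $S_\pm$. The map $\Ad e^{\mp iG_\pm/2}$ takes $\cM_\pm$ onto $\cM$. So (\ref{end}) with $u=\frac12$ says that a regular state $\psi$ on $\cM_\pm$, with restriction $\tau$ to $\cM$, satisfies
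\begin{equation}\label{ext}
S_\pm(\psi)\geq S(\tau)+\frac\pi2\,\cE_\pm(\tau)\,.
\end{equation}

For self-adjoint $V_\pm\in\cM$ put $c_\pm(V_\pm)=\sup_\psi[\psi(V_\pm)-S_\pm(\psi)]$. Araki's perturbation theory \cite{Araki} gives a maximizing state $\psi_\pm$, whose spatial derivative with respect to the vacuum on $\cM_\pm'$ is
\[
\exp(-K_\pm+V_\pm-c_\pm)\,.
\]
The supremum is unchanged if $\psi$ is restricted to regular states. Indeed, $V_\pm$ is a bounded strong limit of entire analytic elements of $\cM_\pm$, whose perturbed states are regular and converge in norm to $\psi_\pm$.

The state $\psi_\pm$ is \emph{exactly the vacuum} on the far half-line algebra $\cM_\mp'\subset\cM_\pm$. To see this, take $x\in\cM_\mp'$. For $v\geq0$ the operator $x_v=e^{ivK_\pm}xe^{-ivK_\pm}$ stays in that algebra, so it commutes with $V_\pm$. The perturbed and unperturbed modular flows therefore agree on $x$ for $v\geq0$, and $\psi_\pm(x)=\psi_\pm(x_v)$. By uniqueness of the vacuum, $x_v\to\omega(x)$ weakly as $v\to\infty$. Hence $\psi_\pm(x)=\omega(x)$.

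The spatial derivative $d\psi/d\psi'$ has the quadratic form $\xi\mapsto\psi(R_\xi R_\xi^*)$, where $R_\xi$ maps $x'\psi'^{1/2}$ to $x'\xi$ for $x'$ in the commutant \cite{Connes}. Enlarging the algebra shrinks the commutant, which can only decrease $R_\xi R_\xi^*$. (For matrices this is the operator inequality of \cite{LKH}.) Thus
\[
e^{-K_++V_+-c_+}=\frac{d\psi_+|_{\cM_+}}{d\psi_-|_{\cM_+'}}\;\leq\;
\frac{d\psi_+|_{\cM_-'}}{d\psi_-|_{\cM_-}}=e^{K_--V_-+c_-}\,.
\]
The logarithm is operator monotone and $K_++K_-=4\pi P$. On the smooth vectors of the M\"obius representation, and then by closure, we obtain
\begin{equation}\label{op}
4\pi P\geq V_+-c_+(V_+)+V_--c_-(V_-)\,.
\end{equation}

Suppose $\cE_0(\tau)<\infty$, and evaluate (\ref{op}) in the vector $\tau^{1/2}$. This vector is $J$-invariant, so the left side is $4\pi\cE_0(\tau)$. The function $c_\pm$ is the Legendre transform of the convex function
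\[
m_\pm(\tau)=\inf\{S_\pm(\psi):\psi\text{ is a regular extension of }\tau\}\,.
\]
By the Fenchel--Moreau theorem, $\sup_V[\tau(V)-c_\pm(V)]$ is the largest lower semicontinuous function below $m_\pm$. It is therefore at least the right side of (\ref{ext}). Since $\cE_++\cE_-=4\cE_0$, we find $4\pi\cE_0\geq2S+2\pi\cE_0$, that is,
\begin{equation}\label{LSI}
S(\tau)\leq\pi\,\cE_0(\tau)\,.
\end{equation}

\paragraph{From entropy to norms.}
Let $\nu(s)=\frac2\pi\arctan e^{-s}$, so that $\nu(0)=\frac12$ and $\nu'=-\pi^{-1}\sin\pi\nu$. Take a nonzero $x\geq0$ for which $x_s=\gamma^0_s(x)$ is continuously differentiable in norm. Smearing in $s$ shows that the vectors $\omega^{1/4}x\omega^{1/4}$ of this kind are dense in the positive cone of $L^2$. We show that the continuous function $n(s)=\|x_s\|_{(\nu(s))}$ is non-increasing.

Fix $s>0$, normalize $n(s)=1$, and define a state by $\tau^\nu=\omega^{\nu/2}x_s\omega^{\nu/2}$. For small $h>0$ write $\nu(s-h)=\nu+\delta$, and set
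\[
\ell_\delta(b)=\tr\big[\tau^{1-\nu-\delta}\omega^{(\nu+\delta)/2}\,b\;\omega^{(\nu+\delta)/2}\big]\,.
\]
These functionals converge in norm to $\ell_0$, and $x_{s-h}-x_s=x_s-x_{s+h}+o(h)$. H\"older's inequality gives
\[
n(s-h)\geq\ell_\delta(x_{s-h})=\ell_\delta(x_s)+\ell_0(x_s-x_{s+h})+o(h)\,.
\]
By (\ref{A}), the second term is at least $\sin(\pi\nu)e_h(\tau)$. That term is also $O(h)$, so $\cE_0(\tau)$ is finite. For the first term, the Cauchy--Schwarz and Jensen inequalities give
\[
\ell_\delta(x_s)=\big\|\tau^{\nu/2}\omega^{\delta/2}\tau^{(1-\nu-\delta)/2}\big\|_2^2
\geq\big(\tr\tau^{1-\delta/2}\omega^{\delta/2}\big)^2\geq e^{-\delta S(\tau)}\,.
\]
Using $\delta=h\pi^{-1}\sin\pi\nu+o(h)$ and then (\ref{LSI}),
\[
n(s-h)\geq1+h\sin(\pi\nu)\big[\cE_0(\tau)-S(\tau)/\pi\big]+o(h)\geq1+o(h)\,.
\]
The upper left derivative of $n$ is thus nowhere positive, and
\begin{equation}\label{hyper}
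\|\gamma^0_s(x)\|_{(\nu(s))}\leq\|x\|_{(1/2)}\,.
\end{equation}

\paragraph{One layer.}
Put $\alpha=1-2\nu(s)$, which means $\tanh s=\sin(\pi\alpha/2)$, and let $Q=e^{-\alpha K/4}e^{-sG_0}$. For $\Psi=\omega^{1/4}x\omega^{1/4}$ as above, $Q\Psi=\omega^{\alpha/2}\cdot\omega^{\nu/2}x_s\omega^{\nu/2}$. H\"older's inequality, (\ref{hyper}) and log-convexity give
\[
\|X^{1/2}Q\Psi\|^2\leq\|X\|_{(\alpha)}\|\Psi\|^2\leq\omega(X)^\alpha\|\Psi\|^2\,.
\]
Since $Q$ is closed, this extends to the whole positive cone. Splitting a general vector into four positive parts shows that $Q$ is bounded and that $\|X^{1/2}Q\|^2\leq4\,\omega(X)^\alpha$.

We now show that $QQ^*=e^{-2tP}$ with $t=\tan(\pi\alpha/2)$; identities of this kind appear in \cite{BDL}. As M\"obius transformations of $-i\lambda$, the operators $e^{-\alpha K/4}$ and $e^{-2sG_0}$ correspond to
\[
U=\begin{pmatrix}\cos\frac{\pi\alpha}4&\sin\frac{\pi\alpha}4\\-\sin\frac{\pi\alpha}4&\cos\frac{\pi\alpha}4\end{pmatrix},\qquad
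H=\begin{pmatrix}\cosh s&\sinh s\\ \sinh s&\cosh s\end{pmatrix},
\qquad\text{and}\quad UHU=\begin{pmatrix}1&2t\\0&1\end{pmatrix}.
\]
For imaginary $\alpha$, both $s$ and $t$ are imaginary, and this proves the identity of unitaries
\[
e^{-\alpha K/4}e^{-2sG_0}e^{-\alpha K/4}=e^{-2tP}\,.
\]
Take matrix elements between eigenvectors of $G_0$. These lie in the domain of $e^{-\alpha K/4}$ because $Q$ is bounded. Both sides are then analytic for $0<{\rm Re}\,\alpha<1$, where $s$ and $t$ have positive real parts, and continuous up to the imaginary axis. So they agree for real $\alpha$ too.

We conclude that $\|X^{1/2}e^{-tP}\|^2\leq4\,\omega(X)^\alpha$. Apply this to $X^{\otimes n}$ in $n$ copies of the theory, take the $n$th root and let $n\to\infty$. The factor $4$ disappears, which proves (\ref{screen}) for one interval.

\paragraph{Any number of layers.}
Each bosonic current can be realized as the current of a complex fermion, preserving localization, the vacuum and $P$. So it suffices to treat real free fermions. Their even observables form a local M\"obius covariant net on the even subspace. The one-interval result extends to odd vectors: add one particle of an unobserved species, with arbitrarily small momentum.

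Suppose a pixel is exposed on $E=\bigcup_{i=1}^n(a_i,b_i)$, with disjoint closures. We use the multilocal transformation of Casini and Huerta and of Rehren and Tedesco \cite{multi}, in a normalization that lets us compare energies. With $R=|E|/2$, set
\[
u(\lambda)=R\coth\Big(\frac12\int_E\frac{d\lambda'}{\lambda-\lambda'}\Big)
=R\,\frac{\prod_i(\lambda-a_i)+\prod_i(\lambda-b_i)}{\prod_i(\lambda-a_i)-\prod_i(\lambda-b_i)}\,.
\]
Then $E=u^{-1}(-R,R)$. In the upper half-plane the integral has imaginary part in $(-\pi,0)$, so ${\rm Im}\,u>0$ there. Also $u=\lambda+O(1)$ at infinity. Hence
\begin{equation}\label{Herglotz}
u(\lambda)=\lambda+d_0-\sum_{l=1}^{n-1}\frac{d_l}{\lambda-\lambda_l}\,,
\end{equation}
with $d_0$ and $\lambda_l$ real and $d_l>0$ for $l\geq1$. Put $v_0=1$ and $v_l=\sqrt{d_l}/(\lambda-\lambda_l)$, and define
\[
(Wf)(\lambda)=\sum_{l=0}^{n-1}v_l(\lambda)f_l(u(\lambda))\,,\qquad f\in L^2(\mathbb R;\mathbb C^n)\,.
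\]
We have $\sum_lv_l(\lambda)v_l(\lambda')=[u(\lambda)-u(\lambda')]/(\lambda-\lambda')$. So the values of $v_l/\sqrt{u'}$ at the $n$ preimages of a real point form an orthogonal matrix. It follows that $W$ is a real unitary map onto $L^2(\mathbb R)$. It takes the functions supported in $(-R,R)$ onto those supported in $E$.

The Hardy space $H^2_+$ of positive frequencies is spanned by the functions $f_l(u)=1/(u-z)$ with ${\rm Im}\,z<0$. Their images under $W$ are rational, decay at infinity, and have poles only in the lower half-plane. The same reasoning applies to negative frequencies, so $W$ maps $H^2_+$ onto $H^2_+$. Thus $W$ identifies one fermion on $E$ with $n$ fermions on $(-R,R)$, and it preserves the vacuum.

Let $\tilde P$ generate translations in $u$. For $q\geq0$, the one-particle states with $\tilde P\geq q$ form the subspace $e^{iqu(\lambda)}H^2_+$, and those with $P\geq q$ form $e^{iq\lambda}H^2_+$. By (\ref{Herglotz}), $e^{iq(u-\lambda)}$ is bounded and analytic in the upper half-plane. So the first subspace lies in the second. Integrating over $q$ gives
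\[
e^{-2tP}\leq e^{-2t\tilde P}
\]
on one-particle states, and therefore on Fock space. Make this transformation for every fermion in every pixel. Then $X$ is localized in $|u|<\Delta\lambda/2$, and the one-interval result gives
\[
X^{1/2}e^{-2tP}X^{1/2}\leq X^{1/2}e^{-2t\tilde P}X^{1/2}\leq\omega(X)^\alpha\,.
\]

A general open set is exhausted by such finite unions. By Kaplansky's density theorem, $X$ is a weak limit of outcomes localized in them. The equivalent form $e^{-tP}Xe^{-tP}\leq\omega(X)^\alpha$ of the inequality survives this limit. The theorem is proved.

\section{Observing on the light-sheet}

At first order in $G_N$, the Raychaudhuri equation is $d\theta/d\lambda=-8\pi l_P^2T_{\lambda\lambda}$. The total kick of the expansion, averaged over $\Sigma$, is therefore the positive operator
\begin{equation}\label{kick}
\widehat{\Delta\theta}=\frac{8\pi l_P^2}{A}\,P\,.
\end{equation}
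In \cite{VA} the kick came from the energy of a model screen. Here we count only the fields that carry the information, so no model of the apparatus is needed. Any further matter obeying the averaged null energy condition increases the kick.

\paragraph{The uncertainty relation.}
Encode $M=e^{\Delta N}$ equally likely messages in arbitrary states, with purifications $\Psi_m$. The decoder is a family $X_m\in\cA(E)$ with $X_m\geq0$ and $\sum_mX_m\leq1$. Let $\Pi$ project onto $\widehat{\Delta\theta}\leq\Delta\theta$, that is, onto $P\leq P_0\equiv A\Delta\theta/(8\pi l_P^2)$. The probabilities in (\ref{main}) are
\[
p=\frac1M\sum_m\|X_m^{1/2}\Psi_m\|^2\,,\qquad
\epsilon=\frac1M\sum_m\|(1-\Pi)\Psi_m\|^2\,.
\]
By (\ref{screen}), $\|X_m^{1/2}\Pi\|^2\leq e^{2tP_0}\omega(X_m)^\alpha$. As in the usual strong converse argument \cite{ON}, concavity gives $M^{-1}\sum_m\omega(X_m)^\alpha\leq M^{-\alpha}$. Since $N_0=\frac\pi2\Delta\lambda P_0$, the triangle inequality yields
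\[
\sqrt p\leq\sqrt\epsilon+\exp\Big[\frac{N_0}{\pi}\tan\frac{\pi\alpha}2-\frac{\alpha\,\Delta N}{2}\Big]\,.
\]
The best choice is $\cos^2(\pi\alpha/2)=N_0/\Delta N$, and this proves (\ref{main}).

To bring the result into the form (\ref{old}), note that
\begin{equation}\label{Gamow}
\Gamma=\frac2\pi\int_{N_0}^{\Delta N}\sqrt{\frac{\Delta N}{n}-1}\;dn\;\geq\;\frac4{3\pi}\,\frac{(\Delta N-N_0)^{3/2}}{\Delta N^{1/2}}\,.
\end{equation}
Whenever $p>\epsilon$, we therefore have
\begin{equation}\label{unc}
\Delta\theta\,\Delta\lambda\;\geq\;\frac{16\,l_P^2}{A}\left[\Delta N-\Big(\frac{3\pi}2\ln\frac1{\sqrt p-\sqrt\epsilon}\Big)^{2/3}\Delta N^{1/3}\right].
\end{equation}
This constrains the probability distribution of the kick. If long messages are decoded reliably, then in almost every run the kick is at least $16l_P^2\Delta N/(A\Delta\lambda)$, up to a vanishing relative correction.

\paragraph{The area bound.}
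Suppose, as in \cite{VA}, that the kick may not exceed the undisturbed expansion $|\theta|$. With $\Delta A=A|\theta|\Delta\lambda$, the threshold obeys $N_0\leq\Delta A/(16l_P^2)$. The operational GCEB, with its constant $1/4$, holds even for kicks up to $4|\theta|$.

There is also a version with no condition on the kick. Take $|E_j|=\Delta\lambda$ for every pixel. Consider the congruence through the screen that is parallel in the far past, and the one that is parallel in the far future. Their expansions are
\[
\theta_-=-8\pi l_P^2\int_{-\infty}^\lambda T_{\lambda\lambda}\,d\lambda'\,,\qquad
\theta_+=8\pi l_P^2\int_\lambda^\infty T_{\lambda\lambda}\,d\lambda'\,.
\]
When the null energy condition holds, they generate a future-directed and a past-directed light-sheet. The areas that they lose inside the layers are $\Delta A_\pm=\pm\int_\Sigma d^2y\int_E\theta_\pm\,d\lambda$. In every state, $\Delta A_++\Delta A_-=A\,\widehat{\Delta\theta}\,\Delta\lambda$. So, in the single-shot sense of (\ref{unc}),
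\begin{equation}\label{area}
\Delta N\leq\frac{\Delta A_++\Delta A_-}{16\,l_P^2}+O(\Delta N^{1/3})\,.
\end{equation}

Neither term in (\ref{area}) can be dropped. Take a scalar field and a screen that ends at $\lambda=b$. In one transverse mode of each pixel, let $\phi_f$ and $\phi_g$ be the current smeared with nonzero functions $f,g\geq0$, supported beyond $b$ and inside the screen respectively. Encode a bit in that pixel by the unit vectors
\[
\Psi_\pm=\big(\cos\tfrac12\phi_f\pm\sin\tfrac12\phi_f\big)\,\omega^{1/2}\,.
\]
An observable $Y$ at $\lambda<b$ has expectation $\omega(Y)\pm\omega(Y\sin\phi_f)$. The second term vanishes if $Y$ is even under $\phi\to-\phi$ in that pixel. Hence all correlation functions of $T_{\lambda\lambda}$ at $\lambda<b$, regulated pixel by pixel, are those of the vacuum. The same then holds for $\theta_-$ on the screen and for $\Delta A_-$. However,
\[
\langle\phi_g\rangle_\pm=\pm\,\omega(\phi_g\phi_f)\,e^{-\omega(\phi_f^2)/2}\neq0\,.
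\]
Each pixel is thus a binary channel whose capacity is positive and independent of the pixel size. With enough pixels, any amount of information is decoded while $\Delta A_-$ keeps its vacuum statistics. Time reversal gives the same conclusion for $\Delta A_+$. A related effect is signalling without energy exchange \cite{JMK}.

\paragraph{A single layer is optimal.}
Take one layer $E=(-1,1)$, so that $N_0=\pi P_0$, and take $M$ transverse modes of a complex fermion. As in \cite{MMR,BoussoComm}, message $m$ is one particle in transverse mode $m$. The screen measures the occupation of a fixed profile $\varphi(\lambda)$, supported in $E$, in every transverse mode. It reports $m$ if that mode is the only one occupied.

We give the particle the wave function obtained by projecting $\varphi$ onto momenta $0\leq q\leq P_0$ and normalizing. Then $\epsilon=0$. Let $\hat\varphi(q)=\int e^{-iq\lambda}\varphi\,d\lambda$. The vacuum occupation $n_0$ of the profile is the fraction of $\|\varphi\|^2$ at $q<0$, and
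\begin{equation}\label{code}
p\geq(1-Mn_0)\,\frac{1}{2\pi\|\varphi\|^2}\int_0^{P_0}|\hat\varphi|^2\,dq\,.
\end{equation}
We let $\Delta N\to\infty$ at fixed $N_0/\Delta N$, and set
\[
2\pi k=\Delta N+3\ln\Delta N\,,\qquad z(\lambda)=\ln\frac{1+\lambda}{1-\lambda}\,.
\]
The function $z$ maps the upper half-plane onto the strip $0<{\rm Im}\,z<\pi$.

Suppose first that $0<N_0/\Delta N<1$, and choose $\varphi=e^{ikz}$ on $E$. The analytic function $e^{ikz}-e^{-\pi k}$ lies in $H^2_+$ and differs from $\varphi$ by $O(ke^{-\pi k})$ in norm. Hence $Mn_0=O(1/\Delta N)$.

The Fourier transform of $(1-\lambda^2)\varphi'=2ik\varphi$ shows that $w=q\hat\varphi$ solves the Coulomb equation
\[
w''=\kappa^2w\,,\qquad\kappa^2=\frac{2k}q-1\,,\qquad w(0)=0\,,\qquad w'(0)=\frac{2\pi k}{\sinh\pi k}\,.
\]
On $(0,2k)$, $w$ is positive and convex, and $\kappa$ decreases. So $(w'-\kappa w)'\geq-\kappa(w'-\kappa w)$, which implies $w'\geq\kappa w$. Furthermore,
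\[
w(1/k)\geq4\pi e^{-\pi k}\,,\qquad\int_0^{1/k}\kappa\,dq\leq2\sqrt2\,,\qquad\int_0^{2k}\kappa\,dq=\pi k\,.
\]
It follows that $w(q)\geq4\pi e^{-2\sqrt2}\exp\big(-\int_q^{2k}\kappa\,dq'\big)$ for $1/k\leq q\leq2k$. Insert this in (\ref{code}) on the range $P_0-1\leq q\leq P_0$, and compare with (\ref{Gamow}). We find
\begin{equation}
p\geq e^{-\Gamma-O(\ln\Delta N)}\,.
\end{equation}
The exponent $\Gamma$ is therefore exact: it is the Gamow exponent of a Coulomb barrier. Each $\alpha$ is the optimal choice for some ratio $N_0/\Delta N$, so the value of $t$ in (\ref{screen}) cannot be lowered for any $\alpha$.

Suppose next that $N_0/\Delta N>1$. Choose $\varphi=\sqrt{z'}\,e^{-z^2/2\sigma^2}e^{ikz}$ on $E$. Its analytic continuation lies in $H^2_+$, and the norm of that continuation outside $E$ gives $n_0\leq e^{\pi^2/\sigma^2-2\pi k}$. So again $Mn_0\to0$. Since $z'=2\cosh^2(z/2)$,
\[
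\lim_{k\to\infty}\frac{\|(-i\partial_\lambda-2k)\varphi\|}{k\,\|\varphi\|}=O(\sigma^2)\,.
\]
The ratio $P_0/2k$ tends to $N_0/\Delta N>1$. Chebyshev's inequality and (\ref{code}) then give $p\to1$, if we let $\Delta N\to\infty$ and afterwards $\sigma\to0$. Thus the constant $16$ in (\ref{unc}) is optimal.

A single layer therefore attains the threshold and the exponent that bound every arrangement of the same total thickness. In this sense the screen is an optimal apparatus, as was assumed in \cite{VA}.

The number of transverse dimensions played no role. In $D$ space-time dimensions the results hold with $l_P^2$ replaced by $l_P^{D-2}$.

\section{To conclude}

For free fields in weak gravity, the estimate (\ref{old}) has a sharp counterpart that holds for all signal states, all measurements and all arrangements of layers. Its origin is (\ref{screen}). A local detector that responds to signals of low energy must also respond to the vacuum, and the dark count probabilities of all outcomes add up to at most one.

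The result has limits. We have not gone beyond first order in $G_N$, so light-sheets near a caustic are not covered. The exposure is fixed in advance. The apparatus shares no entanglement with the sender, a resource that can evade bounds of this type \cite{HW}. For interacting chiral theories we have treated only one layer. Interacting theories in more than two dimensions are not expected to have observables on a finite null segment \cite{BCFM2}. There the screen must extend off the light-sheet, and the corresponding single-shot bound remains to be found.

\end{document}
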